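\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\let\mf=\mathfrak
\let\mc=\mathcal
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\End}{End}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Twisting functors and Gelfand--Tsetlin modules:\\ a short proof of the Futorny--K\v{r}i\v{z}ka theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Futorny and K\v{r}i\v{z}ka proved that the twisting functor $T_\alpha$ of a positive root $\alpha$ turns a generalized Verma module into a cyclic, locally $\mf{t}_\alpha^-$-finite weight module with finite $\Gamma_\alpha$-multiplicities. We give an elementary proof of less than a page, valid for every highest weight module. Finite multiplicities and cyclicity both come from one lemma, which says when a vector can be divided by the root vector $f_\alpha$ without leaving a given submodule. We also obtain the Weyl algebra realization and the geometric realization of these modules from a single grading.
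\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A weight module with infinite-dimensional weight spaces can often be split into finite-dimensional pieces by a commutative algebra containing the Cartan subalgebra. This is the idea behind \emph{Gelfand--Tsetlin modules} \cite{DFO}. For a complex semisimple Lie algebra $\mf{g}$, a natural choice is the algebra $\Gamma_\alpha$ obtained by adjoining to the Cartan subalgebra the Casimir element of the $\mf{sl}(2)$-subalgebra of a positive root $\alpha$.

Futorny and K\v{r}i\v{z}ka constructed modules with finite $\Gamma_\alpha$-multiplicities, first for the maximal root \cite{FK1} and then for all positive roots \cite{FK2}. Their module $W^\mf{g}_\mf{p}(\lambda,\alpha)$ is the localization of a generalized Verma module at the root vector $f_\alpha$, taken modulo the generalized Verma module itself. Such localizations go back to Deodhar \cite{Deodhar} and Mathieu \cite{Mathieu}, and for simple roots they give the twisting functors of \cite{Arkhipov}, \cite{AS}. The main theorem of \cite{FK2}, Theorem 4.3 there, states that $W^\mf{g}_\mf{p}(\lambda,\alpha)$ is a locally $\mf{t}_\alpha^-$-finite cyclic weight module with finite $\Gamma_\alpha$-multiplicities. It was later applied to affine vertex algebras in \cite{FK3}. The shortest earlier proof that we know is the one in \cite{FK2}.

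Our aim is a simpler proof of this theorem (Theorem \ref{thm:main}). We work in the localization and pass to the quotient only at the end. On a $\Gamma_\alpha$-weight space, the operator $e_\alpha f_\alpha$ is invertible unless one quadratic equation holds. Away from the roots of this equation, every submodule is therefore closed under division by $f_\alpha$ (Lemma \ref{lem:division}). For the original module, this embeds each $\Gamma_\alpha$-weight space of the localization into a single weight space of that module. For the submodule generated by $f_\alpha^{-n}v$, where $v$ is the highest weight vector, it gives cyclicity. Local finiteness then has to be checked on the generator only. Apart from the existence of the Ore localization, the proof uses only linear algebra and the definition of a highest weight module.

We also reprove the two realization theorems \cite[Theorems 4.5 and 4.10]{FK2}, starting from the same known realization of generalized Verma modules. Table \ref{tab:comparison} shows which arguments are replaced.

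\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{2.9cm}|p{6.6cm}|p{3.9cm}}
 statement & argument in \cite{FK2} & argument here \\
 \hline
 finite multiplicities & product identity for the Casimir element, filtration by kernels, comparison of $H^1$ and $H^0$ (1.6, 2.3, 3.1, 3.4) & Lemma \ref{lem:division} \\
 cyclicity & commutation formulas for $f_\alpha^{-n}$ and a second filtration (3.2, 3.3\,i) & Lemma \ref{lem:division} \\
 local finiteness & binomial expansion of $e_\gamma^tf_\alpha^{-n}$ and a height estimate (3.3\,ii) & $\mf{t}_\alpha$ kills the generator \\
 realization & comparison of two localizations of the Weyl algebra (4.6--4.9) & one grading (Lemma \ref{lem:grading})
\end{tabular}
\caption{The two proofs. Numbers in the middle column refer to \cite{FK2}.}
\label{tab:comparison}
\end{table}

Several ingredients are not ours. The invertibility of root vectors away from two weights is the basic fact about weight $\mf{sl}(2)$-modules, see \cite[Chapter 3]{Mazorchuk}; for a recent use of the same device see \cite[proof of Proposition 4.4]{GHN}. That local finiteness spreads from generators to the whole module is standard, see \cite{Fernando}. The generator $f_\alpha^{-n}v$, the splitting of the operator $\pi(f_\alpha)$ and its inversion by a geometric series are taken from \cite{FK2}. The simplification lies in the double use of Lemma \ref{lem:division}, the reduction to the generator, and the grading in Lemma \ref{lem:grading}. No result of \cite{FK2} is used in our proofs.

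The paper is arranged as follows. Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:main} proves the main theorem and ends with two complements that are not needed for it. Section \ref{sec:realization} treats the realizations.

\section{Preliminaries}
\label{sec:prelim}

The ground field is $\C$. We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Let $\mf{g}=\overline{\mf{n}}\oplus\mf{h}\oplus\mf{n}$ be a finite-dimensional semisimple Lie algebra with positive roots $\Delta^+$, and let $U=U(\mf{g})$. We fix $\alpha\in\Delta^+$ and abbreviate its $\mf{sl}(2)$-triple $(e_\alpha,h_\alpha,f_\alpha)$ to $(e,h,f)$.

\subsection{Twisting functors}

Since $U$ is a domain and $\ad(f)$ is locally nilpotent on it, the powers of $f$ form a left and right Ore set, see \cite[Section 4]{Mathieu}. The ring of fractions is
\[
  U_{(f)}=\bigcup_{k\in\N_0}f^{-k}U=\bigcup_{k\in\N_0}Uf^{-k}.
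\]
For a $\mf{g}$-module $M$, put $M_{(f)}=U_{(f)}\otimes_UM$. The kernel of $M\to M_{(f)}$ consists of the vectors killed by a power of $f$, and we denote the image by $\overline{M}$. Then $f$ is bijective on $M_{(f)}=\bigcup_kf^{-k}\overline{M}$. The \emph{twisting functor} is
\[
  T_\alpha(M)=(U_{(f)}/U)\otimes_UM=M_{(f)}/\overline{M}.
\]

Let $\mf{p}=\mf{l}\oplus\mf{u}$ be a standard parabolic subalgebra with opposite nilradical $\overline{\mf{u}}$, and let $\Delta^+_\mf{u}$ be the set of roots of $\mf{u}$. Let $\Lambda^+(\mf{p})$ be the set of highest weights $\lambda$ of the simple finite-dimensional $\mf{p}$-modules $\F_\lambda$. For $\lambda\in\Lambda^+(\mf{p})$ and $\alpha\in\Delta^+_\mf{u}$, put
\[
  M^\mf{g}_\mf{p}(\lambda)=U\otimes_{U(\mf{p})}\F_\lambda,\qquad W^\mf{g}_\mf{p}(\lambda,\alpha)=T_\alpha(M^\mf{g}_\mf{p}(\lambda)).
\]

Finally, let $\mf{t}_\alpha$ be the sum of the root spaces $\mf{g}_\gamma$, $\gamma\neq\pm\alpha$, for which all roots in $\gamma+\Z\alpha$ are positive. The Lie subalgebra in the main theorem is $\mf{t}_\alpha^-=\C f\oplus\mf{t}_\alpha$. We only need the evident inclusions
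\begin{equation}\label{eq:t}
  \mf{t}_\alpha\subset\mf{n},\qquad [f,\mf{t}_\alpha]\subset\mf{t}_\alpha.
\end{equation}

\subsection{$\alpha$-Gelfand--Tsetlin modules}

We normalize the Casimir element of the triple as
\begin{equation}\label{eq:casimir}
  C=2ef+2fe+h^2+1=4ef+(h-1)^2=4fe+(h+1)^2.
\end{equation}
It commutes with $e$, $f$ and $\mf{h}$. The algebra $\Gamma_\alpha$ is generated by $\mf{h}$ and $C$. Its generalized eigenspaces in a weight module $L$, called \emph{$\Gamma_\alpha$-weight spaces}, are
\[
  L_{\mu,c}=\{w\in L_\mu;\ (C-c)^jw=0\text{ for some }j\in\N\},\qquad \mu\in\mf{h}^*,\ c\in\C.
\]
If $L$ is their direct sum, it is an \emph{$\alpha$-Gelfand--Tsetlin module}, and the dimensions of these spaces are its \emph{$\Gamma_\alpha$-multiplicities}. Note that $fL_{\mu,c}\subset L_{\mu-\alpha,c}$, with equality when $f$ is bijective on $L$.

\section{Twisting of highest weight modules}
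\label{sec:main}

We first prove the division lemma and then apply it to two different submodules of the localization.

\subsection{Division by a root vector}

\begin{lemma}\label{lem:division}
Let $N$ be a submodule of a weight $\mf{g}$-module $L$, and let $w\in L_{\mu,c}$ satisfy $fw\in N$. If $c=(\mu(h)-1)^2$, then $(C-c)w\in N$. Otherwise $w\in N$.
\end{lemma}

\begin{proof}
By \eqref{eq:casimir} we have $\big(C-(\mu(h)-1)^2\big)w=4efw\in N$, which settles the first case. In the second case, the class of $w$ in $L/N$ is killed by two coprime polynomials in $C$, so it is zero.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:hw}
Let $\alpha\in\Delta^+$ and let $M$ be a $\mf{g}$-module generated by a highest weight vector $v$ of weight $\lambda$. Choose $n\in\N$ with $\lambda(h)+k\neq0$ for all integers $k>n$. Then
\begin{enumerate}[label=\roman*),topsep=3pt,itemsep=0pt]
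\item $T_\alpha(M)$ is a weight module and an $\alpha$-Gelfand--Tsetlin module with finite $\Gamma_\alpha$-multiplicities, and $(C-c)^2$ vanishes on $T_\alpha(M)_{\mu,c}$;
\item $T_\alpha(M)$ is generated by the class of $f^{-n}v$;
\item $T_\alpha(M)$ is locally $\mf{t}_\alpha^-$-finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $L=M_{(f)}$. It is the sum of the subspaces $f^{-k}\overline{M}_\nu\subset L_{\nu+k\alpha}$, which are finite dimensional and stable under $C$. Hence $L=\bigoplus L_{\mu,c}$, and $T_\alpha(M)$ is the direct sum of the images $T_\alpha(M)_{\mu,c}$ of these spaces.
\smallskip

i) Fix $\mu$ and $c$, and call $k\in\N_0$ \emph{exceptional} if $c=(\mu(h)-2k-1)^2$. There are at most two exceptional numbers; let $m\in\N_0$ exceed them. For $w\in L_{\mu,c}$, Lemma \ref{lem:division} applied to $N=\overline{M}$ and $f^kw\in L_{\mu-k\alpha,c}$ gives
\begin{equation}\label{eq:descent}
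  f^{k+1}w\in\overline{M}\quad\Longrightarrow\quad
  \begin{cases}
    f^kw\in\overline{M} & \text{if $k$ is not exceptional},\\
    f^k(C-c)w\in\overline{M} & \text{if $k$ is exceptional}.
  \end{cases}
\end{equation}
Some power of $f$ sends $w$ into $\overline{M}$, and by \eqref{eq:descent} the exponent can be lowered to $m$. Thus $f^m$ embeds $L_{\mu,c}$ into the finite-dimensional space $\overline{M}_{\mu-m\alpha}$. Lowering the exponent further to $0$ costs at most two factors $C-c$, so $(C-c)^2w\in\overline{M}$.
\smallskip

ii) Put $v_k=f^{-k}v\in L$ and $c=(\lambda(h)+1)^2$. By \eqref{eq:casimir} we have $Cv=cv$, so $v_k\in L_{\lambda+k\alpha,c}$. For $k>n$ we have
\[
  (\lambda(h)+2k-1)^2-c=4(k-1)(\lambda(h)+k)\neq0.
\]
As $fv_k=v_{k-1}$, Lemma \ref{lem:division} shows that $N=Uv_n$ contains $v_{n+1},v_{n+2},\dots$ in turn. Therefore $N\supset\bigcup_kUf^{-k}v=U_{(f)}v=L$.
\smallskip

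iii) We claim that $\mf{t}_\alpha v_k=0$ for all $k\in\N_0$. For $k=0$ this holds by \eqref{eq:t}. If $\mf{t}_\alpha v_{k-1}=0$, then $fav_k=[f,a]v_k$ for every $a\in\mf{t}_\alpha$. By \eqref{eq:t} we may iterate, and $f^jav_k=\ad(f)^j(a)v_k=0$ for large $j$. Since $f$ is injective on $L$, we get $av_k=0$.

Consequently, the classes of $v_1,\dots,v_n$ span a $\mf{t}_\alpha^-$-stable subspace $E$ of $T_\alpha(M)$. Let $U_j\subset U$ be the span of the products of at most $j$ elements of $\mf{g}$. Since $[\mf{g},U_j]\subset U_j$, the finite-dimensional spaces $U_jE$ are $\mf{t}_\alpha^-$-stable. By (ii) they exhaust $T_\alpha(M)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.3]{FK2}}]\label{thm:main}
For all $\lambda\in\Lambda^+(\mf{p})$ and $\alpha\in\Delta^+_\mf{u}$, the module $W^\mf{g}_\mf{p}(\lambda,\alpha)$ is a cyclic, locally $\mf{t}_\alpha^-$-finite weight module, and it is an $\alpha$-Gelfand--Tsetlin module with finite $\Gamma_\alpha$-multiplicities.
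\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:hw} to the highest weight module $M^\mf{g}_\mf{p}(\lambda)$.
\end{proof}

\begin{remark}
The center of $U$ is central in $U_{(f)}$, so $T_\alpha(M)$ has the central character of $M$. By Theorem \ref{thm:hw}\,(i), the elements of $\Gamma_\alpha$ have Jordan blocks of size at most $2$ on $T_\alpha(M)$. A commutative subalgebra $\Gamma\subset U$ containing $\Gamma_\alpha$ preserves the finite-dimensional spaces $T_\alpha(M)_{\mu,c}$. Hence $T_\alpha(M)$ is also a Gelfand--Tsetlin module with finite multiplicities for $\Gamma$.

The bound on Jordan blocks does not pass to every such $\Gamma$, contrary to a sentence in the introduction of \cite{FK2}. Let $\alpha$ be the positive root of the first summand of $\mf{sl}(2)\oplus\mf{sl}(3)$, and let $M$ be a simple Verma module. By Burnside's theorem, some element of weight zero in $U(\mf{sl}(3))$ acts as a single Jordan block on a $3$-dimensional weight space of the second tensor factor. This element commutes with $\Gamma_\alpha$.
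\end{remark}

\subsection{Complements}

The lemma also gives the generic simplicity and diagonalizability anticipated in \cite{FK2}. For $\mf{sl}(3)$ and the maximal root, see \cite{FK1}.

\begin{proposition}\label{prop:generic}
In Theorem \ref{thm:hw}, assume that $\lambda(h)\notin\Z$. Then $\Gamma_\alpha$ is diagonalizable on $T_\alpha(M)$. If $M$ is simple, then so is $T_\alpha(M)$.
\end{proposition}

\begin{proof}
Every weight $\mu$ of $L=M_{(f)}$ has $\mu(h)\notin\Z$. Two distinct exceptional numbers $k,k'$ would give $\mu(h)=k+k'+1$. So there is at most one, and \eqref{eq:descent} yields $(C-c)L_{\mu,c}\subset\overline{M}$.

Let $M$ be simple. No power of $f$ kills $v$, since $\lambda(h)\notin\N_0$. Hence $M$ embeds in $L$, and $M\neq L$ because $f^{-1}v$ has weight $\lambda+\alpha$. Let $N$ be a submodule with $M\subsetneq N\subset L$, and take $w\in N_{\mu,c}\setminus M$. Multiplying by a power of $f$, we may assume that $fw\in M$. Then $c=(\mu(h)-1)^2$ by Lemma \ref{lem:division}. For $k\in\N$ we have $(\mu(h)+2k-1)^2-c=4k(\mu(h)+k-1)\neq0$, so the same lemma puts all $f^{-k}w$ in $N$. Thus $N\supset U_{(f)}w$. As $Ufw=M$, we get $N=L$.
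\end{proof}

For arbitrary weight modules, the filtration used in \cite[Theorem 2.3]{FK2} gives an exact formula.

\begin{proposition}\label{prop:formula}
Let $M$ be any weight $\mf{g}$-module and put $H=\overline{M}/f\overline{M}$. Then $T_\alpha(M)$ is an $\alpha$-Gelfand--Tsetlin module, and
\[
  \dim T_\alpha(M)_{\mu,c}=\sum_{k\in\N_0,\ (\mu(h)-2k-1)^2=c}\dim H_{\mu-(k+1)\alpha}.
\]
In particular, its $\Gamma_\alpha$-multiplicities are finite if and only if the weight spaces of $H$ are finite dimensional.
\end{proposition}

\begin{proof}
The $\Gamma_\alpha$-submodules $f^{-k}\overline{M}/\overline{M}$ exhaust $T_\alpha(M)$. The map $f^{k+1}$ commutes with $C$ and identifies $(f^{-k-1}\overline{M}/f^{-k}\overline{M})_\mu$ with $H_{\mu-(k+1)\alpha}$. By \eqref{eq:casimir}, $C$ acts on the latter space as the scalar $(\mu(h)-2k-1)^2$. This proves the first assertion and the formula. The sum has at most two terms, and every weight space of $H$ occurs as a term with $k=0$.
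\end{proof}

This criterion is \cite[Theorem 3.4\,(i)]{FK2} with $\overline{M}$ in place of $M$. The change is needed when $f$ is not injective: an infinite direct sum $M$ of trivial modules has $T_\alpha(M)=0$, while $(M/fM)_0$ is infinite dimensional.

\section{Realizations of $W^\mf{g}_\mf{p}(\lambda,\alpha)$}
\label{sec:realization}

Throughout this section $\lambda\in\Lambda^+(\mf{p})$ and $\alpha\in\Delta^+_\mf{u}$, and the letters $\beta,\gamma$ range over $\Delta^+_\mf{u}$.

\subsection{Explicit formulas}

Let $x_\gamma$ be the coordinates on $\overline{\mf{u}}$ for the root basis $\{f_\gamma\}$, and let $\mc{A}$ be the Weyl algebra generated by the $x_\gamma$ and $\partial_\gamma=\partial/\partial x_\gamma$. Consider the left ideals
\[
  \mc{I}_{\rm V}=\sum_\gamma\mc{A}x_\gamma,\qquad \mc{I}_{{\rm GT},\alpha}=\mc{A}\partial_\alpha+\sum_{\gamma\neq\alpha}\mc{A}x_\gamma.
\]
Put $u=\sum_\gamma x_\gamma f_\gamma$ and $2\rho_\mf{u}=\sum_\gamma\gamma$, and let $\sigma$ be the representation of $\mf{p}$ on $\F=\F_{\lambda+2\rho_\mf{u}}$. We use the following known realization of generalized Verma modules \cite{KS}, \cite{FKS}, which is also the starting point in \cite{FK2}. The formula
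\begin{equation}\label{eq:pi}
  \pi(a)=-\sum_\gamma\bigg[\frac{\ad u}{1-\exp(-\ad u)}\big(\exp(-\ad u)a\big)_{\overline{\mf{u}}}\bigg]_\gamma\partial_\gamma+\sigma\big((\exp(-\ad u)a)_\mf{p}\big),\qquad a\in\mf{g},
\end{equation}
defines a homomorphism $\pi\colon U\to\mc{A}\otimes\End\F$, and the resulting $\mf{g}$-module $(\mc{A}/\mc{I}_{\rm V})\otimes\F$ is isomorphic to $M^\mf{g}_\mf{p}(\lambda)$. The subscripts $\overline{\mf{u}}$ and $\mf{p}$ denote the components in $\mf{g}=\overline{\mf{u}}\oplus\mf{p}$, and $[\,\cdot\,]_\gamma$ is the coefficient of $f_\gamma$.

We identify $\mc{A}/\mc{I}_{\rm V}$ with the polynomial ring $\mc{F}$ in variables $y_\gamma$, on which $\partial_\gamma$ acts as multiplication by $y_\gamma$ and $x_\gamma$ acts as $-\partial/\partial y_\gamma$. The same rules make $\mc{L}=\mc{F}[y_\alpha^{-1}]$ an $\mc{A}$-module containing $\mc{F}$.

\begin{lemma}\label{lem:grading}
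The operator $p=\pi(f_\alpha)$ lies in $\mc{A}$. It is bijective on $\mc{L}$ and locally nilpotent on $\mc{L}/\mc{F}$.
\end{lemma}

\begin{proof}
Since $\overline{\mf{u}}$ is a subalgebra, \eqref{eq:pi} gives
\[
  p=-\sum_\gamma\bigg[\frac{\ad u}{\exp(\ad u)-1}f_\alpha\bigg]_\gamma\partial_\gamma=-\partial_\alpha+q,
\]
where $q$ is a linear combination of monomials $x_{\beta_k}\dotsm x_{\beta_1}\partial_\gamma$ such that $k\geq1$ and
\[
  0\neq[f_{\beta_k},\dots,[f_{\beta_1},f_\alpha]\dots]\in\C f_\gamma.
\]
In each of them $\beta_1\neq\alpha$, $\gamma\neq\alpha$ and $\htt\gamma>\htt\beta_1$, where $\htt$ is the height. Let $d$ be the largest height of a root, and set
\[
  \deg y_\alpha=0,\qquad \deg y_\gamma=d-\htt\gamma\quad\text{for }\gamma\neq\alpha.
\]
This grades $\mc{L}$, $\mc{F}$ and $\mc{L}/\mc{F}$ by $\N_0$. Each monomial of $q$ changes degrees by at most $\deg y_\gamma-\deg y_{\beta_1}<0$. So $q$ strictly lowers the degree, while $y_\alpha$ preserves it.

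It follows that $y_\alpha^{-1}q$ is locally nilpotent on $\mc{L}$, so $p=-y_\alpha(1-y_\alpha^{-1}q)$ is bijective. If $z\in\mc{L}/\mc{F}$ has degree at most $j$, then $p^mz\equiv(-y_\alpha)^mz$ modulo terms of degree less than $j$. The right-hand side is zero for large $m$. By induction on $j$, a power of $p$ kills $z$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.10]{FK2}}]\label{thm:weyl}
With $\mf{g}$ acting by \eqref{eq:pi}, we have
\[
  W^\mf{g}_\mf{p}(\lambda,\alpha)\simeq(\mc{A}/\mc{I}_{{\rm GT},\alpha})\otimes\F_{\lambda+2\rho_\mf{u}}.
\]
\end{theorem}

\begin{proof}
The $\mf{g}$-module $\mc{L}\otimes\F$ contains $M=\mc{F}\otimes\F\simeq M^\mf{g}_\mf{p}(\lambda)$. By Lemma \ref{lem:grading}, $f$ is bijective on it, and each of its vectors is sent into $M$ by a power of $f$. Hence $\mc{L}\otimes\F\simeq M_{(f)}$ and $T_\alpha(M)\simeq(\mc{L}/\mc{F})\otimes\F$.

The class of $y_\alpha^{-1}$ is killed by $\mc{I}_{{\rm GT},\alpha}$. The induced homomorphism $\mc{A}/\mc{I}_{{\rm GT},\alpha}\to\mc{L}/\mc{F}$ sends the basis monomial $x_\alpha^k\prod_{\gamma\neq\alpha}\partial_\gamma^{n_\gamma}$ to $k!\,y_\alpha^{-k-1}\prod_{\gamma\neq\alpha}y_\gamma^{n_\gamma}$. These images form a basis, so it is an isomorphism.
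\end{proof}

\subsection{Geometric realization}

Let $\mf{p}=\mf{b}=\mf{h}\oplus\mf{n}$, let $\rho$ be the half-sum of positive roots, and let $X=G/B$ be the flag variety. Consider the sheaf of twisted differential operators $\mc{D}_X^{\lambda+\rho}$, normalized so that $\mc{D}_X^{-\rho}$ is untwisted. The exponential map identifies $\overline{\mf{n}}$ with the big cell $X^\circ\subset X$. Over $X^\circ$ this sheaf is trivialized, its sections form $\mc{A}$, and $\mf{g}$ maps to them by \eqref{eq:pi}; see \cite{KS}. Let $Y=\exp(\C f_\alpha)B/B\subset X^\circ$. The passage from Theorem \ref{thm:weyl} to geometry is the same as in \cite{FK2}.

\begin{corollary}[{\cite[Theorem 4.5]{FK2}}]
Let $\mc{K}$ be the $\mc{D}_X^{\lambda+\rho}$-module direct image of $\mc{O}_Y$ under $Y\to X$. Then $\Gamma(X,\mc{K})\simeq W^\mf{g}_\mf{b}(\lambda,\alpha)$. The point $B/B$ in place of $Y$ gives $M^\mf{g}_\mf{b}(\lambda)$.
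\end{corollary}

\begin{proof}
The curve $Y$ is the $x_\alpha$-axis in $X^\circ$, so the direct image of $\mc{O}_Y$ on $X^\circ$ has global sections $\mc{A}/\mc{I}_{{\rm GT},\alpha}$. Direct image along the affine open embedding $X^\circ\to X$ does not change global sections. Now apply Theorem \ref{thm:weyl}. For the point $B/B$ we obtain $\mc{A}/\mc{I}_{\rm V}$ in the same way.
\end{proof}

In \cite{FK2} these sheaves are formed in two steps, through the projective line $\overline{Y}$. The result is the same, since direct images compose.

\end{document}
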